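\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\mon}{\overline{M}_{0,n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\st}{st}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\title[Hurwitz cycles and critical values]{Critical Values and the Polynomiality of Rational Double Hurwitz Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertram, Cavalieri and Markwig proved that rational double Hurwitz cycles are piecewise polynomial in the ramification data, by writing them as explicit sums of boundary strata. We give an elementary proof of their formula, as an identity of cycles. It uses neither the degeneration formula nor any description of the boundary of the space of relative stable maps. Instead, the ratios of the critical values of $\prod(z-p_i)^{x_i}$ are monomials in the smoothing parameters of the nodes, up to units, and the coefficients are read off from the exponents.
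\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cover of the projective line by a rational curve is a rational function. If its zeros and poles are prescribed, as they are in double Hurwitz theory, then the function can be written down. In this paper we compute rational double Hurwitz cycles directly from that expression.

\subsection{Summary}

The Hurwitz cycle $\bbH_k(\bx)$ is a $k$-dimensional cycle on $\mon$. It represents the curves for which $f=\prod(z-p_i)^{x_i}$ has, up to scale, $n-2-k$ prescribed critical values. The main theorem of Bertram, Cavalieri and Markwig \cite[Theorem 3.3]{BCM} says that in each chamber $\bbH_k(\bx)$ is a homogeneous polynomial in $\bx$ of degree $n-3-k$. We prove it, together with their formula for the coefficients, as Theorem \ref{thm:poly}.

The proof rests on two observations about a degenerating curve. The critical points of $f$ stay away from the nodes (Lemma \ref{lem:points}). Across a node with smoothing parameter $t$, the size of $f$ changes by a factor $t^{x_I}$, where $x_I$ is the sum of the $x_i$ on one side (Lemma \ref{lem:values}). Prescribing critical values therefore gives one equation $t^{x_I}=\text{constant}$ for each node, and the number of solutions is a product of linear forms in $\bx$.

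We finish by deducing the wall crossing formula (Theorem \ref{thm:wc}). Hurwitz curves in $\overline{M}_{0,5}$ illustrate both results. We do not revisit the tropical results of \cite{BCM}.

\subsection{Context and Earlier Work}

For $k=0$ the degree of $\bbH_k(\bx)$ is a double Hurwitz number. Piecewise polynomiality of these numbers is due to Goulden, Jackson and Vakil \cite{GJV}. Their genus zero wall crossings were found by Shadrin, Shapiro and Vainshtein \cite{SSV}, and their expression as a sum over graphs by Cavalieri, Johnson and Markwig \cite{CJM}.

The proof for all $k$ in \cite{BCM} takes place in the boundary of the space of relative stable maps. It decides which strata survive the push-forward to $\mon$, and takes their multiplicities from the gluing formula of relative Gromov--Witten theory (\cite{Li}, \cite[Theorem 4.5]{GV}). Ramification orders at the nodes are then cancelled against automorphisms of trivial covers. Later geometric approaches also study this boundary. Cavalieri and Marcus \cite{CM} use it to compare $\psi$ classes, and Cavalieri, Markwig and Ranganathan \cite{CMR} describe it by identifying the space of maps with a tropical compactification. The point of our argument is that the gluing formula, the strata of maps and their automorphisms can all be dispensed with.

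Both theorems below, and the cutting argument in Section \ref{sec:wc}, are from \cite{BCM}. Our local equation \eqref{eq:local} is a multiplicative counterpart of the tropical determinant computation in \cite{CJM} and \cite[Lemma 4.3]{BCM}, and has the shape familiar from the admissible covers of Harris and Mumford \cite{HM}. Explicit limits have been used to express other classes on $\mon$ as sums of strata by Gillespie, Griffin and Levinson \cite{GGL}; see also \cite{GLRS}.

\section{Background and Notation}

We work over $\bbC$. Fix $n\geq 3$ and $0\leq k\leq n-3$, and put $r=n-2$ and $m=r-k$.

\subsection{Spaces of Curves and Covers}\label{sec:spaces}

Near a stable curve, the boundary of $\mon$ has equation $\prod t_e=0$, where the smoothing parameters $t_e$ of the nodes are part of a coordinate system. Nodes and marked points are called \emph{special}. They correspond to the edges and the ends of the dual tree $\Gamma$, and the valence $\val(v)$ of a vertex counts both. The closed stratum $\Delta_\Gamma$ has dimension $k$ when $\Gamma$ has $m$ vertices.

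Let $\bx=(x_1,\ldots,x_n)$ be nonzero integers with sum zero. On a smooth curve $(\bbP^1,p_1,\ldots,p_n)$, the function with divisor $\sum x_ip_i$ is, up to a scalar,
\[
f(z)=\prod_{i=1}^n(z-p_i)^{x_i}.
\]
Its unmarked critical points are the $r$ zeros of $\omega=df/f$. For a general curve they have $r$ distinct images, and in particular they are simple zeros. Indeed, only finitely many covers of a given degree have given branch points. So those with fewer than $r$ branch points in $\bbC^*$ depend, up to scale, on fewer than $r-1=\dim M_{0,n}$ parameters. Let $X^\circ$ be the variety of these general curves, equipped with an ordered $m$-tuple $(q_1,\ldots,q_m)$ of distinct zeros of $\omega$.

The Losev--Manin space $L$ compactifies $(\bbC^*)^r/\bbC^*$ by chains of projective lines that run from $0$ to $\infty$ and carry points $b_1,\ldots,b_r$ \cite{LM}. Let $X$ be the space of genus zero rubber relative stable maps with ramification $\bx$ and $m$ labelled branch points, as in \cite{BCM}. We use only that $X$ is a compactification of $X^\circ$ with morphisms
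\[
\st\colon X\to\mon,\qquad \br\colon X\to L/S_k,
\]
recording the source curve and the branch points. On $X^\circ$ we have $b_i=f(q_i)$ for $i\leq m$, and $S_k$ permutes the other $b_i$.

From intersection theory we need the projection formula (\cite[Proposition 2.3(c)]{F}, and \cite{V} for stacks). If $h\colon X\to Y$ is proper and $D_1,\ldots,D_l$ are effective Cartier divisors on $Y$, then
\[
h_*(h^*D_1\cdots h^*D_l\cdot[X])=D_1\cdots D_l\cdot h_*[X]
\]
in the Chow group of $h(X)\cap D_1\cap\cdots\cap D_l$.

\subsection{Chambers and Trees}

For a nonempty proper subset $I\subset\{1,\ldots,n\}$ put $x_I=\sum_{i\in I}x_i$. The \emph{walls} $x_I=0$ divide the hyperplane $\sum x_i=0$ into open \emph{chambers}. From now on $\bx$ lies in a chamber, so that no $x_I$ vanishes.

\begin{defn}
A \emph{numbered tree} is the dual tree of a $k$-dimensional stratum, with its vertices numbered $1,\ldots,m$. An edge $e$ joining vertices $i<j$ has \emph{weight} $x_e=x_I$, where $I$ is the set of ends on the same side of $e$ as the vertex $i$. The tree is \emph{positive} if all its weights are positive.
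\end{defn}

The set of positive trees depends only on the chamber of $\bx$.

\section{Hurwitz Cycles and Polynomiality}

In this section we recall the definition of the Hurwitz cycles and compute them.

\begin{defn}[\cite{BCM}]
Let $T\subset L$ be the closure of the locus of chains of $m$ lines with $b_i$ on the $i$-th line for $i=1,\ldots,m$. The \emph{Hurwitz cycle} is
\[
\bbH_k(\bx)=\st_*\br^*[T].
\]
\end{defn}

Here $\br^*[T]$ is a $k$-dimensional class on $\br^{-1}(T)$. We will see that the image of this set in $\mon$ has dimension at most $k$. Thus $\bbH_k(\bx)$ is a well defined cycle, and not just a rational equivalence class.

\begin{thm}[{\cite[Theorem 3.3 and Lemma 3.6]{BCM}}]\label{thm:poly}
In $Z_k(\mon)$ we have
\begin{equation}\label{eq:main}
\bbH_k(\bx)=\sum_{\Gamma}\ \prod_{e}x_e\ \prod_{v}(\val(v)-2)\ \Delta_\Gamma,
\end{equation}
where $\Gamma$ runs over the positive numbered trees. In particular, in each chamber the coefficients of $\bbH_k(\bx)$ are homogeneous polynomials of degree $m-1=n-3-k$.
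\end{thm}

The vertex factors come from the first of the following lemmas, and the edge factors from the second.

\begin{lemma}\label{lem:points}
The form $\omega$ extends to the universal curve as a section of the logarithmic dualizing sheaf. On any stable curve it has $\val(v)-2$ zeros on the component $v$, none of them special. At a general point of any stratum these zeros are simple.
\end{lemma}

\begin{proof}
In genus zero, taking residues identifies the vector bundle with fibres $H^0(C,\omega_C(\sum p_i))$ with the trivial bundle of $n$-tuples of sum zero. The constant section $\bx$ gives the extension. By the residue theorem, its residues at a node separating $I$ from $I^c$ are $\pm x_I\neq0$. So on the component $v$ it has a simple pole at each of the $\val(v)$ special points, and $\val(v)-2$ zeros elsewhere. Its residues there are nonzero integers, so Section \ref{sec:spaces}, applied to each component, gives the last claim.
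\end{proof}

Let $U$ be the variety of triples $(C,q,q')$, where $C\in\mon$ and $q,q'\in C$ are non-special points, possibly equal. It is smooth over $\mon$, and the function $f(q)/f(q')$ is regular and invertible where $C$ is smooth.

\begin{lemma}\label{lem:values}
Near a point $(C,q,q')$ of $U$, the function $f(q)/f(q')$ is
\begin{enumerate}
\item[(a)] a unit, if $q$ and $q'$ lie on the same component of $C$;
\item[(b)] a unit times $t_e^{x_I}$, if they lie on two components that meet at a node $e$, and $I$ is the set of markings on the side of $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $U$ is smooth, it suffices to find the order of the function along each boundary divisor. We may do this at a curve with a single node, separating $I$ from $I^c$. Its smoothing with parameter $t$ has $p_i=ta_i$ for $i\in I$ and $p_i=a_i\neq0$ for $i\notin I$. A point with coordinate $w$ on the side of $I$ becomes $z=tw$, and one on the other side becomes $z=w$. For general $w$, the values
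\begin{align*}
f(tw)&=t^{x_I}\prod_{i\in I}(w-a_i)^{x_i}\prod_{i\notin I}(tw-a_i)^{x_i},\\
f(w)&=\prod_{i\in I}(w-ta_i)^{x_i}\prod_{i\notin I}(w-a_i)^{x_i}
\end{align*}
have orders $x_I$ and $0$ in $t$. So $f(q)/f(q')$ has order $0$ if $q$ and $q'$ are on the same side, and order $x_I$ if only $q$ is on the side of $I$. In (a) no node of $C$ separates $q$ from $q'$, and in (b) only $e$ does.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
\emph{Step 1: the cycle as a limit.}
The ratio $b_i/b_{i+1}$ extends to a morphism $L\to\bbP^1$, which vanishes exactly when $b_i$ is on an earlier line than $b_{i+1}$. So the ratios with $i<m$ cut out $T$. They do so with multiplicity one, since at a chain of $m$ lines in $T$ they are smoothing parameters for the nodes. Their pull-backs define a morphism $\beta\colon X\to(\bbP^1)^{m-1}$. Put $G=(\st,\beta)_*[X]$, and let $s=(s_1,\ldots,s_{m-1})$ be the affine coordinates on $(\bbP^1)^{m-1}$. By the projection formula,
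\[
\bbH_k(\bx)=G\cdot\{s=0\}.
\]
On $X^\circ$ the map $\beta$ is given by
\begin{equation}\label{eq:ratios}
f(q_i)/f(q_j)=s_is_{i+1}\cdots s_{j-1}\qquad(1\leq i<j\leq m).
\end{equation}

\emph{Step 2: the support.}
A point $(C,0)$ of $G$ is a limit of images of points of $X^\circ$. Along a subsequence the $q_i$ converge to zeros of $\omega$ on $C$, which are not special by Lemma \ref{lem:points}. The ratios \eqref{eq:ratios} tend to $0$, so by Lemma \ref{lem:values}(a) these $m$ limits lie on different components. Hence $C$ has at least $m$ components, and so it lies in a closed stratum of dimension $k$. It remains to find the coefficient of each such stratum $\Delta$.

\emph{Step 3: the coefficients.}
Let $V$ be a small analytic neighbourhood of a general point $C$ of $\Delta$. By Lemma \ref{lem:points} the zeros of $\omega$ form $r$ disjoint sections over $V$. Therefore, over $V$, the cycle $G$ is a sum indexed by the $m$-tuples $(q_1,\ldots,q_m)$ of distinct sections. Each summand is the closure of the graph of the map $V\cap M_{0,n}\to(\bbC^*)^{m-1}$ defined by \eqref{eq:ratios}.

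As in Step 2, only tuples with one point on each component of $C$ contribute. Such a tuple numbers the vertices of the dual tree, and by Lemma \ref{lem:points} each numbering comes from $\prod_v(\val(v)-2)$ tuples.

Fix one tuple. The tree is connected, so the equations \eqref{eq:ratios} for adjacent vertices imply all the others. Apply Lemma \ref{lem:values}(b) to each edge $e$, and absorb an $x_e$-th root of the unit into the coordinate $t_e$. The equations of the graph become
\begin{equation}\label{eq:local}
t_e^{\,x_e}=s_is_{i+1}\cdots s_{j-1}\qquad\text{for each edge $e$ joining $i<j$.}
\end{equation}
If some $x_e$ is negative, then $t_e^{-x_e}s_i\cdots s_{j-1}=1$ on the closure of the graph, which therefore misses $s=0$.

If all $x_e$ are positive, then the equations \eqref{eq:local} are monic in distinct coordinates $t_e$. So they define a subspace of $V\times\bbC^{m-1}$ that is flat over $\bbC^{m-1}$. By flatness this subspace is the closure of its part over $(\bbC^*)^{m-1}$, which is the graph, and its intersection with $s=0$ is the cycle of its fibre. That fibre is $\{t_e^{x_e}=0\text{ for all }e\}$, which is $\Delta$ with multiplicity $\prod_e x_e$. Summing over the tuples gives \eqref{eq:main}.
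\end{proof}

\subsection{Example: Hurwitz Curves}

Take $n=5$ and $k=1$, so that $m=2$. Let $D_{ab}$ be the boundary divisor separating $\{a,b\}$ from the other markings. Near its general point, $f$ has one critical point on the side of $\{a,b\}$ and two on the other side. This gives two ordered pairs of critical points whose values have ratio tending to $0$, each to order $|x_a+x_b|$. Hence
\begin{equation}\label{eq:curve}
\bbH_1(\bx)=2\sum_{a<b}|x_a+x_b|\,D_{ab}.
\end{equation}

\section{Wall Crossings}\label{sec:wc}

We now compare the polynomials of two neighbouring chambers, following the argument of \cite{BCM}, which goes back to \cite{CJM}.

Let $\fc^+$ and $\fc^-$ be chambers separated only by the wall $x_I=0$, with $\epsilon:=x_I$ positive on $\fc^+$. Write $\bbH_k^\pm(\bx)$ for the polynomial cycle given by \eqref{eq:main} in $\fc^\pm$. Put $r_1=|I|-1$ and $r_2=|I^c|-1$. Let $\bx|_I$ be the subtuple indexed by $I$, and let $\boxtimes$ denote the push-forward of a product of cycles under the map that glues the last marked points.

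\begin{thm}[{\cite[Theorem 6.1]{BCM}}]\label{thm:wc}
For $\bx$ in $\fc^+$ or $\fc^-$,
\[
\bbH_k^+(\bx)-\bbH_k^-(\bx)=\epsilon\sum_j\binom{r-k}{r_1-j}\,
\bbH_j(\bx|_I,-\epsilon)\boxtimes\bbH_{k-j}(\bx|_{I^c},\epsilon),
\]
where the sum is over all $j$ with $0\leq j<r_1$ and $0\leq k-j<r_2$.
\end{thm}

\begin{proof}
The trees that contribute to the difference are those that are positive in exactly one of the two chambers. These are the numbered trees with an edge $e$ separating $I$ from $I^c$ and with all other weights positive. Either $x_e=\epsilon$ and the tree occurs in $\bbH_k^+$, or $x_e=-\epsilon$ and it occurs in $\bbH_k^-$. In both cases $e$ contributes the factor $\epsilon$ to the difference.

Cut $e$, keeping the relative order of the vertices in each half. This preserves the valences and the other weights. It produces positive numbered trees for $(\bx|_I,-\epsilon)$ and $(\bx|_{I^c},\epsilon)$, with $r_1-j$ and $r_2-(k-j)$ vertices for some $j$ in the stated range. Each such pair arises $\binom{r-k}{r_1-j}$ times, once for each way of interleaving the two orders. Neither of the two shorter tuples lies on a wall, so Theorem \ref{thm:poly} applies to them and gives the formula.
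\end{proof}

\subsection{Hurwitz Curves Revisited}

Take $n=5$, $k=1$ and $I=\{1,4,5\}$. In \eqref{eq:curve} only the coefficient $2|\epsilon|$ of $D_{23}$ changes its polynomial expression, so the wall crossing is $4\epsilon D_{23}$. Theorem \ref{thm:wc} gives the same answer from its single term $j=1$, namely $\epsilon\binom{2}{1}\cdot2[\overline{M}_{0,4}]\boxtimes[\overline{M}_{0,3}]$.

\end{document}
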